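\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\id}{id}
\def\V{\mathbf V}
\def\W{\mathbf W}
\def\Z{\mathbf Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cI{\mathcal I}
\def\cU{\mathcal U}
\def\str#1{\langle#1\rangle}

\begin{document}

\begin{abstract}
We solve S.~Shelah's problem on the logical strength of the automorphism
groups of free algebras. For a nontrivial variety, the first-order theory of
the automorphism group of the free algebra of rank $\lambda$ interprets the
full second-order theory of $\lambda$, uniformly for all large $\lambda$, if
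and only if the variety is not Aut-decomposable. For every nontrivial variety
of groups the interpretation works in all infinite ranks.
\end{abstract}

\title[Automorphism groups of free algebras]{A dichotomy for the logical
strength of the automorphism groups of free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

S.~Shelah showed in 1976 that the endomorphism semi-group of a free algebra of
large rank $\lambda$ interprets second-order logic on the set $\lambda$
\cite{ShCler}. He asked what remains of this when only automorphisms are
available, and repeated the question as Problem 3.14 of \cite{ShMathJap}. To
state it, let $\V$ be a nontrivial variety in a finitary language $L$, put
$\kappa=|L|+\aleph_0$, and let $F_\lambda$ be the free algebra of $\V$ of rank
$\lambda$. The problem is to find the varieties for which there is a map
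$\chi\mapsto\chi^*$, from second-order sentences of the empty language to
first-order sentences of group theory, such that
\begin{equation}\label{main}
\lambda\models\chi\iff\Aut(F_\lambda)\models\chi^*
\end{equation}
for all sufficiently large $\lambda$. The map must not depend on $\lambda$.

The variety of sets has no such map \cite{Sh1,Sh2}. V.~Tolstykh obtained
positive answers for vector spaces \cite{ToAPAL}, for all groups \cite{ToJLM},
for nilpotent groups of each class $s\ge2$ \cite{ToNil}, and later for abelian
groups \cite{ToAb}. Related results on modules are due to E.~Bunina and
A.~Mikhalev \cite{BM}. For the general case, Shelah suggested a dividing line
\cite[Definition 3.15]{ShMathJap}. He calls $\V$ \emph{Aut-decomposable} if
every automorphism of the free algebra on $\{x_i:i<\omega+\omega\}$ that fixes
each $x_n$, $n<\omega$, maps $\str{x_{\omega+n}:n<\omega}$ to itself.

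We prove that this is the correct line: \emph{a map with \eqref{main} exists if
and only if $\V$ is not Aut-decomposable} (Theorem \ref{dichotomy}). One
computable map serves all such varieties and all $\lambda>\kappa^{\aleph_0}$.
The same map works for all $\lambda\ge\kappa$ if $\V$ has \emph{quasigroup
terms}, that is, terms $\cdot,/,\backslash$ satisfying the quasigroup
identities. This covers varieties of groups, rings, modules and Lie algebras.
In particular, \emph{the main theorem of \cite{ToNil} holds for every nontrivial
variety of groups and every infinite rank} (Theorem \ref{groups}). For a general
variety that is not Aut-decomposable, in the remaining range
$\kappa\le\lambda\le\kappa^{\aleph_0}$, we obtain an interpretation only with
parameters (Theorem \ref{params}).

The proof first defines the action of $\Aut(F_\lambda)$ on primitive elements.
It then recovers the endomorphism semi-group of a free algebra of a certain
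subvariety, to which a version of Shelah's method from \cite{ShCler} applies.
Finally the parameters are removed. The negative half of the dichotomy is the
one Shelah anticipated, and its proof follows his treatment of symmetric groups.

\section{Defining stabilizers}

Let $F$ be the free algebra of $\V$ with a basis $X$ of infinite cardinality
$\lambda$, and let $G=\Aut(F)$. We regard $\Sym(X)$ as a subgroup of $G$ and
write $C(\cdot)$ for centralizers in $G$. A \emph{moiety} of a set is a subset
equinumerous with its complement.

Each $u\in F$ has a least set $\supp u\subseteq X$, necessarily finite, such
that endomorphisms agreeing on it agree on $u$. For $Y\subseteq X$ put
$F(Y)=\{u:\supp u\subseteq Y\}$; this is $\str Y$ if $Y\ne\varnothing$. Let
$G_{(Y)}$ be the pointwise stabilizer of $Y$. Let $G(Y)$ be the group of
automorphisms that preserve $F(Y)$ and fix $X\setminus Y$ pointwise. A set
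$Y\subseteq X$ is \emph{closed} for a finite tuple of automorphisms if each of
them maps $F(Y)$ onto itself. Unions and intersections of closed sets are
closed, and the least closed set $\cl(x)$ containing $x\in X$ is countable.

\emph{Definable} always means first-order definable in the group $G$ with
parameters; quotients by definable equivalence relations are allowed. Every
assertion of definability below is uniform. Its proof gives a single formula,
independent of $\V$, of $\lambda$ and of all choices made, and only the
parameters vary. Similarly, ``boundedly many'' refers to an absolute constant.

A \emph{shift} is a permutation of $X$ with $\lambda$ orbits, all infinite. Any
two shifts are conjugate in $\Sym(X)$. Call $g\in G$ \emph{triangular} if $X$ has
a partition into countably infinite sets $Y_\beta$, $\beta<\lambda$, such that
all the sets $X_\beta=\bigcup_{\alpha<\beta}Y_\alpha$ are closed for $g$.

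\begin{Lem}\label{triang}
If $g$ is triangular, then $g=csc^{-1}s^{-1}$ for some shifts $r,s$ and some
$c\in C(r)$.
\end{Lem}

\begin{proof}
List the reduced words of the free group on $r,s$ as $w_0=1,w_1,\dots$, first by
length and then lexicographically. Let this group act freely on $X$ so that
$Y_{\delta+n}=w_nY_\delta$ whenever $\delta$ is zero or a limit. Then $r,s$ are
shifts. Let $w\mapsto\widehat w$ be the homomorphism into $G$ with
$\widehat r=r$ and $\widehat s=gs$. Define an endomorphism $c$ by
$c(wy)=\widehat wy$ for $y\in Y_\delta$. Then $cr=rc$ and $cs=gsc$, so it remains
to show that $c$ is invertible.

Call a family $B$ \emph{$\beta$-basic} if $X_\beta$ together with $B$ is a basis
of $F(X_{\beta+1})$. Both $g$ and $g^{-1}$ preserve this property. Suppose
$w_n=\ell w_m$ without cancellation, where $\ell$ is a letter. By the choice of
the ordering, $\ell$ maps $X_{\delta+m}$ into $X_{\delta+n}$, and it maps
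$Y_{\delta+m}$ onto $Y_{\delta+n}$. Hence $\ell$ takes $(\delta+m)$-basic
families to $(\delta+n)$-basic ones. So does $\widehat\ell$, which is one of
$r^{\pm1}$, $gs$, $s^{-1}g^{-1}$. By induction on $n$, each $c(Y_\beta)$ is
$\beta$-basic. By induction on $\beta\le\lambda$, the family $c(X_\beta)$ is a
basis of $F(X_\beta)$.
\end{proof}

We need a standard fact \cite{DNT,Berg}. If $X$ is partitioned into moieties
$I_1,I_2,I_3$, and $H_1=\Sym(I_1\cup I_2)$, $H_2=\Sym(I_2\cup I_3)$, then
\begin{equation}\label{dnt}
\Sym(X)=H_1H_2H_1\cup H_2H_1H_2.
\end{equation}

\begin{Lem}\label{seven}
Every $g\in G$ is a product of at most seven triangular automorphisms.
\end{Lem}

\begin{proof}
If $\lambda$ is uncountable, then $g$ itself is triangular, since the sets
$\cl(x)$ are countable. Let $\lambda=\aleph_0$. We use the following remark.

$(*)$ \emph{Let $B$ be a co-infinite subset of a basis. Let $S\subseteq S'$ be
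subsets of a basis $X'$, with $S'\setminus S$ infinite and $B\subseteq\str S$.
Then $B$ extends by infinitely many elements to a basis of $\str{S'}$.}

Indeed, a bijection $X'\to S'$ fixing $S$ pointwise induces an isomorphism
$F\to\str{S'}$ fixing $B$ pointwise.

Call two bases \emph{adjacent} if they are the unions of increasing chains
$(B_n)$ and $(B'_n)$, with infinite first terms and infinite differences, such
that $\str{B_n}=\str{B'_n}$ for all $n$. A basis adjacent to $X$ is the image of
$X$ under a triangular automorphism.

Suppose that bases $X',X''$ have infinite intersection, and split it into
infinite sets $A_n$, $n<\omega$. Choose finite sets $K_n$ with
$K_n\subseteq\str{K_{n+1}}$, $\bigcup K_{2n}=X'$ and $\bigcup K_{2n+1}=X''$. Put
$S_n=K_n\cup A_0\cup\dots\cup A_n$. By $(*)$, $S_n$ extends by an infinite set
$E_n$ to a basis of $\str{S_{n+1}}$. Then $S_0\cup E_0\cup E_1\cup\cdots$ is a
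basis adjacent to both $X'$ and $X''$.

Next, for any bases $X',X''$ there is a third basis that meets both in infinite
sets. Let $B$ be a finite subset of some basis. By $(*)$ with
$S'=X'\setminus\{x\}$, the set $B\cup\{x\}$ is a subset of a basis for all but
finitely many $x\in X'$. The same holds for $X''$. We can also enlarge $B$ to a
finite subset of a basis whose span contains any prescribed element of $X$.
Alternate these three steps and take the union.

Thus $X$ is joined to $gX$ by a path of four adjacencies, and
$g=h_1h_2h_3h_4\pi$ with the $h_i$ triangular and $\pi\in\Sym(X)$. By
\eqref{dnt}, $\pi$ is a product of three permutations, each fixing a moiety
pointwise. Such permutations are triangular.
\end{proof}

\begin{Prop}\label{bounded}
Let $\sigma$ be a shift. Every element of $G$ is a product of at most $14$
conjugates of $\sigma$. Moreover, there is a set $\Phi$ of boundedly many
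permutations such that every element of $G$ is a product of boundedly many
elements of $C(\sigma)\cup\Phi$.
\end{Prop}

\begin{proof}
The two lemmas give the first assertion, and reduce the second to the case of a
permutation. Write $X=I\times\Z$, with $\sigma$ translating the second
coordinate, and let $I'$ be a moiety of $I$. Any $h\in\Sym(I')$, acting on the
first coordinate, lies in $C(\sigma)$. Fix a permutation $\pi$ of $X$ that maps
$I'\times\Z$ onto $I'\times(\Z\setminus\{0\})$ by a bijection of the second
coordinates. Then $h\pi h^{-1}\pi^{-1}$ acts as $h$ on the moiety $I'\times\{0\}$
and trivially elsewhere. Now apply \eqref{dnt}.
\end{proof}

A permutation moving $\lambda$ points normally generates $\Sym(X)$ \cite{Baer}.
So we obtain the following statement; compare the density theorem of \cite{BR}
and the questions on free groups in \cite[\S2]{ToSurv}.

\begin{Cor}\label{normal}
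Every permutation of $X$ that moves $\lambda$ points normally generates $G$. In
particular, $G=[G,G]$.
\end{Cor}

Let $P$ be the $G$-orbit containing $X$, the set of \emph{primitive} elements.

\begin{Prop}\label{action}
The $G$-set $P$ is definable. So are $P\cap F(Y)$ for co-infinite $Y\subseteq X$,
and $G_{(Y)}$ and $G(Y)$ for every moiety $Y$.
\end{Prop}

\begin{proof}
For co-infinite $Y$, let $\sigma_Y$ fix $Y$ pointwise and act as a shift of the
set $X\setminus Y$. Since supports are finite, its set of fixed points in $F$ is
$F(Y)$.

Fix $x\in X$ and put $\sigma=\sigma_{\{x\}}$. With $x$ named by a new constant,
$F$ is free on $X\setminus\{x\}$ in the expanded variety, and its automorphism
group is the stabilizer $G_x$. Apply Proposition \ref{bounded} to this algebra.
We get $\Phi\subseteq G_x$ such that a bounded power $B$ of $C(\sigma)\cup\Phi$
contains $G_x$. The elements of the definable set $B$ preserve $F(\{x\})$, so
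the $B$-conjugates of $\sigma$ fix $x$. Hence $G_x$ is exactly the set of
products of at most $14$ such conjugates, and $P=G/G_x$ is definable.

Now $P\cap F(Y)$ is the fixed set of $\sigma_Y$ in $P$, and $G_{(Y)}$ is its
pointwise stabilizer. Finally, $G(Y)=G_{(X\setminus Y)}\cap C(\sigma_Y)$.
\end{proof}

\section{Recovering endomorphisms}

In Sections 3--5 we assume that \emph{$\V$ is not Aut-decomposable and
$\lambda\ge\kappa$.} Thus $|F|=\lambda$.

Let $A$ be a moiety of $X$ and $Z=X\setminus A$. Fix $a_0\in A$ and $z_0\in Z$.
Extend endomorphisms of $F(A)$ to $F$ by the identity on $Z$. For
$f\in\End F(A)$ and $t\in G_{(A)}$, let $t^f$ be the endomorphism that fixes $A$
pointwise and sends $z\in Z$ to $f(tz)$. Then $t^ff=ft$, whence
$(tt')^f=t^ft'^f$. In particular, $t^f\in G_{(A)}$. It follows that
$$
Q=\{tz:t\in G_{(A)},\ z\in Z\}=G_{(A)}z_0
$$
is invariant under $\End F(A)$. Put $Q_1=Q\cap F(\{a_0\}\cup Z)$. For $q\in Q_1$
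and $u\in F(A)$, let $q[u]\in Q$ be the result of substituting $u$ for $a_0$.
Write $u\equiv v$ if $q[u]=q[v]$ for all $q\in Q_1$.

\begin{Lem}\label{W}
The relation $\equiv$ is a proper fully invariant congruence on $F(A)$. For
$f,f'\in\End F(A)$, we have $fa\equiv f'a$ for all $a\in A$ if and only if $f$
and $f'$ agree on $Q$.
\end{Lem}

\begin{proof}
First, let $q=tz\in Q$, and let $\pi\in\Sym(X)$ map $Z\cap\supp q$ into $Z$. We
claim that $\pi q\in Q$. Choose a moiety $Z_1$ of $Z$ containing $z$ and
$Z\cap\supp q$. Transport $t$ along a bijection $X\to A\cup Z_1$ that is the
identity on $A\cup\{z\}\cup\supp q$. Thus we may assume $t\in G(A\cup Z_1)$.
Changing $\pi$ outside $\supp q$, we may also assume $\pi Z_1\subseteq Z$. Then
$\pi t\pi^{-1}$ lies in $G_{(A)}$ and sends $\pi z$ to $\pi q$.

Suppose that $f,f'$ differ at only one generator $a$, and $fa\equiv f'a$. Given
$q\in Q$, rename $a$ as $a_0$, and rename the other members $b$ of
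$A\cap\supp q$ as new generators $z_b\in Z$. The result $q'$ is in $Q_1$, so
$q'[fa]=q'[f'a]$. Substituting $fb$ for $z_b$ gives $fq=f'q$. Since supports are
finite, this proves the ``only if'' part. Conversely, let $f,f'$ agree on $Q$.
Then $q[fu]=f(q[u])=f'(q[u])=q[f'u]$ for $q\in Q_1$, so $fu\equiv f'u$ for every
$u\in F(A)$.

Together these implications show that $\equiv$ is a congruence, and it is
clearly fully invariant. As $\V$ is not Aut-decomposable, some element of $Q$
has support meeting $A$. After renaming we get $q\in Q_1$ with $a_0\in\supp q$.
Then $q[a]\ne q[b]$ for distinct $a,b\in A$.
\end{proof}

So $M=F(A)/{\equiv}$ is the free algebra on $A$ of a nontrivial subvariety $\W$
of $\V$. All moieties are conjugate under $\Sym(X)$, so $\W$ does not depend on
$A$. Agreement of $f,f'$ on $Q$ means that $t^f=t^{f'}$ for all $t$, and
$t^\gamma=\gamma t\gamma^{-1}$ for $\gamma\in G(A)$. Hence
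\begin{equation}\label{kernel}
\ker\bigl(G(A)\to\Aut M\bigr)=G(A)\cap C(G_{(A)}).
\end{equation}
If $\V$ has quasigroup terms, then $z_0\cdot a_0\in Q_1$, and so $\W=\V$.

\begin{Prop}\label{end}
The set $M$, the semi-group $\End M$ with its action on $M$, and the
homomorphism $G(A)\to\Aut M$ are definable.
\end{Prop}

\begin{proof}
By Proposition \ref{action}, $Q$ and $Q_1$ are definable. We first show that any
single $f\in\End F(A)$ acts definably on $Q$. Split $Z$ into moieties $Z_q$,
$q\in Q$. Let $t\in G_{(A)}$ act on $F(A\cup Z_q)$ as a copy, over $A$, of an
element of $G_{(A)}$ that sends $z_0$ to $q$. Then
$$
Q=\{\gamma t\gamma'z_0:\gamma,\gamma'\in G(Z)\},\qquad
f(\gamma t\gamma'z_0)=\gamma t^f\gamma'z_0.
$$
So the graph of $f$ on $Q$ is defined using the parameters $t$ and $t^f$.

Choose a map $f_0:A\to F(A)$ all of whose fibres have cardinality $\lambda$, and
an injection $\iota$ of $A$ onto a moiety of $A$. Extend both to endomorphisms.
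Every endomorphism of $F(A)$ has the form $f_\gamma=f_0\gamma\iota$ with
$\gamma\in G(A)$; even a permutation $\gamma$ suffices. The map
$(\gamma,q)\mapsto f_\gamma q$ is definable. By Lemma \ref{W}, this defines
$\End M$ and the homomorphism $G(A)\to\Aut M$.

Finally, represent the elements of $M$ in the form $f_\gamma a_0$. We have
$fa_0\equiv f'a_0$ exactly when $f$ and $f'$ agree on $Q_1$. This defines both
equality in $M$ and the action of $\End M$.
\end{proof}

\section{Isolating a basis}

The basis $A$ of $M$ need not be definable, because $M$ may split as a direct
product. Shelah's \emph{beautiful terms} \cite{ShCler} account for this
obstruction. Lemmas \ref{rigid} and \ref{beaut} are a version of his argument,
proved in the form we need. The use of ladders to obtain rigidity goes back to
\cite{VPH}.

Let $\Sigma$ assign a finite subset of a set $I$ to each $i\in I$. We say that
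$\Sigma$ \emph{respects} a map $p:I\to I$ if $\Sigma(pi)\subseteq p\Sigma(i)$ for
all $i$, with equality whenever $p$ is injective on $\Sigma(i)$.

\begin{Lem}\label{rigid}
On a set $I$ of cardinality $\lambda$ there are countably many self-maps such
that every $\Sigma$ respecting them satisfies $\Sigma(i)\subseteq\{i\}$ for all
$i$.
\end{Lem}

\begin{proof}
Call a cardinal $\theta$ \emph{controlled} if for every $c:I\to\theta$ there are
countably many self-maps such that any $\Sigma$ respecting them has $c(j)=c(i)$
for all $j\in\Sigma(i)$. We must show that $\lambda$ is controlled.

If $\Sigma$ respects a retraction onto $R$, then $\Sigma(i)\subseteq R$ for
$i\in R$. So countable cardinals are controlled. We prove that if $\theta$ is
controlled and $\theta_\zeta\le\lambda$ ($\zeta<\theta$) are regular and
uncountable, then $\sum_\zeta\theta_\zeta$ is controlled. This suffices: take
$\theta=1$ for regular cardinals, and then $\theta=\cf\lambda$ if $\lambda$ is
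singular.

So let $c:I\to\theta$ and ordinals $e(i)<\theta_{c(i)}$ be given. Let $J$ be the
set of sequences $(i,\alpha_1,\dots,\alpha_k)$ with $k\ge0$ and
$\theta_{c(i)}>\alpha_1>\dots>\alpha_k$. Fix a bijection between $J$ and $I$.
Through it we regard $\Sigma$ as defined on $J$ too, and maps between these sets
as self-maps of $I$. Since $\theta$ is controlled, we may assume that $\Sigma$
preserves the value of $c$ at the first entry.

For each $\delta<\lambda$ of cofinality $\omega$, fix an increasing sequence
$\eta_\delta(n)<\delta$ with limit $\delta$. The ordinals of cofinality $\omega$
below $\theta_\zeta$ can be split into $\theta_\zeta$ stationary sets
\cite[Chapter 8]{Jech}. So there is $q_\zeta:\theta_\zeta\to\theta_\zeta$ taking
every value on a stationary set of such ordinals. We require $\Sigma$ to respect
the following maps:
\begin{itemize}
\item[(a)] the map $p$ deleting $\alpha_k$ if $k>0$, and fixing the sequences
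with $k=0$;
\item[(b)] a retraction onto $\{(i,\delta):\cf\delta=\omega\}$;
\item[(c)] the maps $(i,\delta)\mapsto(i,\eta_\delta(n))$, $n<\omega$;
\item[(d)] the map $(i,\delta)\mapsto(i,q_{c(i)}(\delta))$;
\item[(e)] the injection $I\to J$, $i\mapsto(i,e(i))$.
\end{itemize}
The maps in (c) and (d) are extended arbitrarily to $J$.

Let $J_\alpha$ consist of the sequences with $k=0$ or $\alpha_k\ge\alpha$. Then
$J_0=J$, $J_{\alpha+1}=pJ_\alpha$, and at limits $J_\alpha$ is the intersection
of the earlier sets. By induction, $\Sigma(j)\subseteq J_\alpha$ for
$j\in J_\alpha$.

Fix $i\in I$. For a club of $\delta<\theta_{c(i)}$, all ordinals occurring in
members of $\Sigma(i,\alpha)$, $\alpha<\delta$, are below $\delta$. Choose such a
$\delta$ of cofinality $\omega$ with $q_{c(i)}(\delta)=e(i)$. By (a) and (b), each
member of $\Sigma(i,\delta)$ is a pair $(j,\gamma)$ with $\gamma\ge\delta$ and
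$\cf\gamma=\omega$. For large $n$ the $n$th map in (c) is injective on
$\Sigma(i,\delta)$. So $(j,\eta_\gamma(n))\in\Sigma(i,\eta_\delta(n))$, and
$\eta_\gamma(n)<\delta$. Thus $\gamma=\delta$.

By (d), each member of $\Sigma(i,e(i))$ has the form $(j,e(i))$ with
$c(j)=c(i)$. By (e), $c(j)=c(i)$ and $e(j)=e(i)$ for all $j\in\Sigma(i)$.
\end{proof}

Let $\cU$ be the set of isomorphism types of nontrivial finitely generated
subdirectly irreducible algebras in $\W$. By Birkhoff's theorem, an identity
holds in $\W$ if it holds in every $S\in\cU$. Call a term \emph{beautiful} if it
acts as a projection in each $S\in\cU$. Let $\cB\subseteq M$ be the set of values
of beautiful terms on $A$. For $d\in\cB$, write $d(S)\in A$ for the variable onto
which $d$ projects in $S$.

\begin{Lem}\label{beaut}
The set $\cB$ is definable. For fixed $k$, so is every subset of $M^k$ that is
closed under beautiful terms.
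\end{Lem}

\begin{proof}
Identify $A\times A$ with $A$ by a bijection, and extend maps of generators to
endomorphisms. For $u=\tau(a_1,\dots,a_n)\in M$, with the $a_i$ distinct, let
$h_u$ be the endomorphism given by
$$
h_u(b)=\tau((a_1,b),\dots,(a_n,b)),\qquad b\in A.
$$
Take the maps of Lemma \ref{rigid} for $I=A$, together with a constant map. Any
countable set of self-maps of an infinite set lies in a semi-group generated by
two self-maps \cite{Sierp}; let $p_1,p_2$ be such generators.

Every $h=h_u$ satisfies $hp=(\id\times p)h$ for $p=p_1,p_2$. Conversely, suppose
that $h$ satisfies these two equations. Let $\Sigma(b)$ be the second projection
of $\supp h(b)$. Then $\Sigma$ respects all products of $p_1$ and $p_2$, so
$\supp h(b)\subseteq A\times\{b\}$. The equation for the constant map shows that
the image $u$ of $h(b)$ under the first projection does not depend on $b$. Hence
$h=h_u$. It follows that the operation $u\otimes v=h_u(v)$ is definable.

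Consider three definable conditions on $u$:
\begin{itemize}
\item the constant map with value $a_0$ sends $u$ to $a_0$;
\item the map $a\mapsto(a,a)$ sends $u$ to $u\otimes u$;
\item the map $(a,b)\mapsto(b,a)$ sends $u\otimes v$ to $v\otimes u$ for all $v$.
\end{itemize}
They say, respectively, that $\tau(x,\dots,x)=x$, that
$$
\tau(\tau(x_{11},\dots,x_{n1}),\dots,\tau(x_{1n},\dots,x_{nn}))
=\tau(x_{11},\dots,x_{nn}),
$$
and that $\tau$ commutes with every term. Beautiful terms satisfy these
identities, since projections do.

Conversely, assume the identities, and let $S\in\cU$. For $x,y\in S$, put
$x\sim_iy$ if replacing $x$ by $y$ in the $i$th place never changes the value of
$\tau$. The first two identities give $\tau(x_1,\dots,x_n)\sim_ix_i$. Hence
$x\sim_iy$ if and only if $\tau(x,\dots,y,\dots,x)=x$, with $y$ in the $i$th
place. By the third condition, $\sim_i$ is a congruence. By idempotence, the
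intersection of these $n$ congruences is equality. So one of them is equality,
and $\tau$ is a projection in $S$. Thus $\cB$ is definable.

Let $R\subseteq M^k$ be nonempty and closed under beautiful terms. As
$|M|=\lambda$, we have $R=\{(f_1a,\dots,f_ka):a\in A\}$ for some endomorphisms
$f_i$. Then also $R=\{(f_1d,\dots,f_kd):d\in\cB\}$.
\end{proof}

For $S\in\cU$, let $M_S$ and $F_S$ be the free algebras on $A$ and on $X$ of the
variety generated by $S$. Beautiful terms act as projections on $M_S$. So, by
Lemma \ref{beaut}, \emph{the quotient $M_S$ of $M$ is definable, and so are all
relations on $M_S$ of a fixed arity.} Let $D_S$ be the image of $P$ in $F_S$. It
is a transitive $G$-set of cardinality $\lambda$.

\begin{Th}\label{params}
Let $\V$ be a variety that is not Aut-decomposable, let $\lambda\ge\kappa$, and
let $S\in\cU$. Then the $G$-set $D_S$ is definable, and there is a definable
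surjection from the basis $A$ of $M_S$ onto $D_S$. Consequently all ternary
relations on $D_S$ are definable by a single formula with parameters.
\end{Th}

\begin{proof}
Transporting automorphisms along bijections $X\to A$ that fix a given finite
subset of $A$, we see that $P\cap F(A)=G(A)a_0$. So the natural map
$P\cap F(A)\to M_S$ is definable. Elements $u,v\in P$ have the same image in
$F_S$ exactly when, for some $g\in G$, the elements $gu,gv$ lie in $F(A)$ and
have the same image in $M_S$. Hence $D_S$ is definable.

Let $\psi\in\Sym(X)$ map $A$ onto the union of $Z$ and a moiety of $A$. Every
element of $P$ has the form $\psi\pi\psi^{-1}v$, where $\pi$ is a finitary
permutation of $A$ and $v\in P\cap F(A)$. Enumerate these pairs as
$(\pi_a,v_a)$, $a\in A$. The maps $(a,b)\mapsto\pi_ab$ and $a\mapsto v_a$, read in
$M_S$, are definable. Any $\gamma\in G(A)$ that induces $\pi_a$ on $M_S$ also
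induces it on $F_S$. So the surjection
$a\mapsto\psi\pi_a\psi^{-1}v_a\in D_S$ is definable.
\end{proof}

\section{Eliminating parameters}

With other parameters, the formulas of Theorem \ref{params} might describe a set
of the wrong size, or only some of its relations. One lemma will be used to
exclude both possibilities.

Call $e\subseteq\cU$ \emph{clopen} if some binary term $e(x,y)$ equals $x$ in all
$S\in e$ and equals $y$ in all other $S\in\cU$. The clopen sets form a Boolean
algebra, and include the sets $\{S:d(S)=a\}$ for $d\in\cB$.

A finite clopen partition of $\cU$ decomposes $M$ as the direct product of the
free algebras on $A$ of the varieties generated by the parts. It decomposes
$\End M$ correspondingly. For $f\in\Aut M$, let $f|e$ be the automorphism
$v\mapsto e(fv,v)$. It acts as $f$ on the factor belonging to $e$ and trivially
on the complementary factor.

Any cover of $\cU$ by clopen sets has a finite subcover. Otherwise, by the
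compactness theorem, the corresponding identities $e(x,y)=y$ would all hold in a
nontrivial algebra of $\W$, and hence in a member of $\cU$.

Let $\Pi$ be the alternating group of degree five. We use it because it is
finite and generated by commutators.

\begin{Lem}\label{witness}
Let a definable group $\Gamma\le\Aut M$ act definably on a set $\Omega$. Let
$\rho_a:\Pi\to\Gamma$, $a\in A$, be homomorphisms whose images commute pairwise
and each act nontrivially on $\Omega$. Then there is a definable partial
surjection from $\Omega^{60}$ onto a definable set $\cA$ of cardinality
$\lambda$, all of whose subsets are definable.

If the $\rho_a$ are conjugate in $\Gamma$, then $\cA$ can be taken to be the
basis of $M_S$ for some $S\in\cU$.
\end{Lem}

\begin{proof}
Choose $u_a\in\Omega$ not fixed by $\rho_a(\Pi)$. Let $\Gamma_a$ be the pointwise
stabilizer in $\Gamma$ of the orbit $\rho_a(\Pi)u_a$. Let $\cI_a$ be the family
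of clopen $e$ with $\rho_a(c)|e\in\Gamma_a$ for all $c\in\Pi$. We have
$$
[f|e,\,f'|e']=[f,f']|(e\cap e'),\qquad
f|(e\cup e')=(f|e)(f|e')(f|(e\cap e'))^{-1}.
$$
Since $\Pi=[\Pi,\Pi]$, the family $\cI_a$ is closed under intersections of
pairs, and hence under finite unions. It does not contain $\cU$. So some
$S_a\in\cU$ lies outside all members of $\cI_a$. If the $\rho_a$ are conjugate,
we choose the $u_a$ correspondingly. Then all $\cI_a$ coincide, and we take all
$S_a$ equal to one $S$.

For $d\in\cB$ put $[d]=\{a\in A:d(S_a)=a\}$, so that $[a]=\{a\}$. The relation
$[d]\subseteq[d']$ is closed under beautiful terms, as is seen by evaluating at
each $S_a$. So is the condition $[d]\subseteq Y$, for any $Y\subseteq A$. By Lemma
\ref{beaut}, both are definable. Thus the minimal nonempty sets $[d]$ form a
definable copy $\cA$ of $A$, all subsets of $\cA$ are definable, and so is the
relation $a\in[d]$. If all $S_a$ equal $S$, then $[d]=\{d(S)\}$, and $\cA$ is the
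basis of $M_S$.

For $d=\tau(a_1,\dots,a_n)\in\cB$ and $c\in\Pi$, put
$$
\rho_d(c)v=\tau(\rho_{a_1}(c)v,\dots,\rho_{a_n}(c)v).
$$
This automorphism acts as $\rho_b(c)$ on the factor belonging to
$\{S:d(S)=b\}$. It depends definably on $d$, since $\rho_d(c)v$ is the image of
$d\otimes v$ under the endomorphism $(a,b)\mapsto\rho_a(c)b$. Say that
$w\in\Omega^\Pi=\Omega^{60}$ \emph{fits} $d$ if $\rho_d(\Pi)\subseteq\Gamma$ and
$\rho_d(c)w(c')=w(cc')$ for all $c,c'\in\Pi$. Send $w$ to $a\in\cA$ if
$$
\bigcap\{[d]:w\text{ fits }d\}=\{a\}.
$$
This is a definable partial map. We show that it sends the tuple
$w_a(c)=\rho_a(c)u_a$ to $a$.

Certainly $w_a$ fits $a$. Suppose that it fits $d$, and let
$e=\{S:d(S)\ne a\}$. Then $\rho_a(c)\rho_d(c)^{-1}\in\Gamma_a$. The group
$\rho_a(\Pi)$ normalizes $\Gamma_a$ and commutes with $\rho_b(\Pi)$ for $b\ne a$.
Computing on each factor, we get
$$
\rho_a([c,c'])|e=[\rho_a(c)\rho_d(c)^{-1},\,\rho_a(c')]\in\Gamma_a.
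$$
So $e\in\cI_a$, whence $S_a\notin e$ and $a\in[d]$.
\end{proof}

The group $\Aut M$ may see only a small part of $G$. The next lemma shows that,
for large $\lambda$, it sees enough of any action on which the centralizer of a
finite tuple is trivial.

\begin{Lem}\label{petals}
Suppose that $\lambda>\kappa^{\aleph_0}$ or $\W=\V$. Let $G$ act definably and
nontrivially on $\Omega$, and let $\bar p$ be a tuple of a fixed finite length
such that $C(\bar p)$ acts trivially. Then there is a definable partial
surjection from $\Omega^{60}$ onto a definable set of cardinality $\lambda$, all
of whose subsets are definable.
\end{Lem}

\begin{proof}
If $\W=\V$, apply Lemma \ref{witness} to $\Gamma=G(A)$. Let the groups
$\rho_a(\Pi)$ permute disjoint subsets of $A$, each with $\lambda$ orbits of
size five. They act nontrivially on $\Omega$ by Corollary \ref{normal}.

Now let $\lambda>\kappa^{\aleph_0}$, and take closures with respect to $\bar p$.
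Hajnal's theorem \cite{Haj} says that a map assigning sets of size less than
$\mu$ to the points of a set of size $\lambda>\mu$ has a free subset of size
$\lambda$. With $\mu=\aleph_1$, we get $\lambda$ generators, none in the closure
of another. Keep a moiety $\{x_i:i<\lambda\}$ of them. Let $R$ be the set of
points lying in at least two of the sets $\cl(x_i)$, and put
$$
R_i=\cl(x_i)\cap R,\qquad Y_i=\cl(x_i)\setminus R,\qquad Y=\bigcup_iY_i.
$$
The sets $Y_i$ are disjoint and nonempty. The sets $R$, $R_i$ and $R\cup Y$ are
closed, and $X\setminus(R\cup Y)$ has cardinality $\lambda$.

Restricting an entry $p$ of $\bar p$ to $F(R)$ and to $F(R\cup Y)$, we can write
$$
p=p_R\,r_p\,t_p,\qquad p_R\in G(R),\quad r_p\in G_{(X\setminus Y)},\quad
t_p\in G_{(R\cup Y)},
$$
where $r_p$ preserves each $F(R_i\cup Y_i)$. Choose disjoint countably infinite
sets $A_i$ outside $R\cup Y$, with union $A^*$, such that $A^*\cup Y$ is a
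moiety. We take this moiety as $A$. Embed each $R_i$ in $A_i$. Let $r_p^*$ fix
$X\setminus Y$ pointwise and act on $Y_i$ as $r_p$ does, with the generators from
$R_i$ replaced by their copies in $A_i$. Then $r_p=(r_p^*)^f$, in the notation of
Section 3 for the moiety $X\setminus Y$, where $f$ sends the copies back to the
originals.

Consider the definable group
$$
\Lambda=\{\alpha\beta:\alpha\in G(A^*),\ \beta\in G(Y),\
\alpha\beta\text{ commutes with all }r_p^*\}\le G(A).
$$
Let $\alpha\beta\in\Lambda$ act on $\Omega$ as $\beta$ does. We claim that this
action factors through the image $\Gamma$ of $\Lambda$ in $\Aut M$.

Suppose that $\alpha\beta$ acts trivially on $M$. By \eqref{kernel} for the
moieties $A^*$ and $Y$, the element $\alpha$ commutes with $r_p^*$, and $\beta$
commutes with $t_p$. Hence $\beta$ also commutes with $r_p^*$. Therefore
$\beta=\beta^f$ commutes with $(r_p^*)^f=r_p$. It commutes with $p_R$ because $R$
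and $Y$ are disjoint. So $\beta\in C(\bar p)$, which proves the claim.

The blocks $(A_i,Y_i)$, with the restrictions of the $r_p^*$ to $F(A_i\cup Y_i)$,
are described by countable lists of terms. So they have at most
$\kappa^{\aleph_0}<\lambda$ isomorphism types, and there are $\lambda$ disjoint
quintuples of isomorphic blocks. Divide these quintuples into families of size
$\lambda$ indexed by $a\in A$. Let $\Pi$ permute the five blocks of every
quintuple in the $a$th family. These permutations belong to $\Lambda$, and give
homomorphisms $\rho_a:\Pi\to\Gamma$ with pairwise commuting images. The
$G(Y)$-component of each nontrivial such permutation moves $\lambda$ points. By
Corollary \ref{normal}, it acts nontrivially on $\Omega$. Now Lemma
\ref{witness} applies.
\end{proof}

By Theorem \ref{params}, we can fix formulas with a tuple of parameters $\bar p$
which, for suitable $\bar p$, define a point stabilizer $K$ of $D_S$, a
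well-ordering $<$ of $D=G/K$, and the family of all ternary relations on $D$. For
arbitrary $\bar p$, call the relations in the resulting family \emph{internal}.
Relations of smaller arity are treated as ternary ones with dummy coordinates.
An \emph{internal well-ordering} is an internal linear order in which each
nonempty internal subset has a least element.

Call $\bar p$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $K$ is a proper subgroup, the formulas define relations on $D=G/K$,
and $<$ is an internal well-ordering of $D$.
\item[(A2)] Definable relations on $D$ of arity at most three are internal.
\item[(A3)] There is an internal injection $E^2\to E$ for $E=D$, and for every
internal $E$ that has a nonempty internal subset with no greatest element.
\item[(A4)] For each internal $E$, either there is an internal injection
$D\to E$, or every internal well-ordering of $E$ is internally isomorphic to a
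proper initial segment of $(D,<)$.
\end{itemize}
We impose (A2) only for the finitely many formulas to which it is applied in the
next proof. They are built from the formulas already obtained and do not mention
admissibility. So admissibility is a first-order property. The tuples supplied
by Theorem \ref{params} are admissible.

\begin{Prop}\label{full}
Suppose that $\lambda>\kappa^{\aleph_0}$ or $\W=\V$. If $\bar p$ is admissible
and $|D|\le\lambda$, then $|D|=\lambda$ and all ternary relations on $D$ are
internal.
\end{Prop}

\begin{proof}
Let $N$ be the preimage in $G$ of the centre of the permutation group induced on
$D$. Let $\Omega$ be the set of $N$-orbits on $D$. If $N$ were transitive, the
induced group would be abelian, contrary to Corollary \ref{normal}. So $G$ acts
nontrivially on $\Omega$.

For $\gamma\in C(\bar p)$, the map $gK\mapsto\gamma g\gamma^{-1}K$ is a definable
automorphism of $(D,<)$. An order automorphism has no least moved point, so by
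(A1) and (A2) this map is the identity. Hence $\gamma g\gamma^{-1}$ and $g$ act
in the same way on $D$ for every $g$, and $\gamma\in N$.

Thus Lemma \ref{petals} applies. Using the pairing function on $D$, we get a
definable partial surjection from $D$ onto a set of cardinality $\lambda$ all of
whose subsets are definable. Let $E$ be the set of least elements of its fibres.
Then $|E|=\lambda$, and by (A2) all subsets of $E$ are internal. In particular,
$<$ really well-orders $E$. By (A3) and (A2), all ternary relations on $E$ are
internal.

So $E$ has internal well-orderings of $\lambda^+$ different order types. But $D$
has at most $\lambda$ proper internal initial segments, since each is determined
by the least point outside it. By (A4), there is an internal injection $D\to E$.
Pulling relations back along it completes the proof.
\end{proof}

\section{Interpretations}

\begin{Th}\label{positive}
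There is a computable map $\chi\mapsto\chi^*$ such that \eqref{main} holds in
each of the following cases:
\begin{itemize}
\item[(a)] $\V$ is not Aut-decomposable and $\lambda>\kappa^{\aleph_0}$;
\item[(b)] $\V$ is nontrivial, has quasigroup terms, and $\lambda\ge\kappa$.
\end{itemize}
\end{Th}

\begin{proof}
In case (b), the automorphism $z_0\mapsto z_0\cdot a_0$ shows that $\V$ is not
Aut-decomposable, and $\W=\V$. So Proposition \ref{full} is available in both
cases. Using pairing functions, we may assume that the relation variables of
$\chi$ are ternary.

Let $H$ and $T$ range over the sets given, with arbitrary parameters, by the
formulas for $G(A)$ and $G_{(A)}$. Let $O$ range over the sets given by the
formula for
\begin{equation}\label{O}
C_H(T)\cdot(H\cap G_u\cap G_v),\qquad u,v\in P,
\end{equation}
again with arbitrary parameters. The sentence $\chi^*$ says:
\begin{quote}
there are a subgroup $H$, a set $T$ normalized by $H$, and
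$c\in H\setminus C_H(T)$ with the following property. For every subgroup $O$ with
$C_H(T)\le O\le H$ and $c\notin O$, there are an admissible $\bar p$ and a
definable partial surjection $(H/O)^{60}\to D$, such that $\chi$ holds in $D$
when its relation variables range over internal relations.
\end{quote}
The surjection is required to be given by the formula obtained in the next
paragraph.

Suppose that $\lambda\models\chi$. Take $H=G(A)$ and $T=G_{(A)}$. Let the groups
$\rho_a(\Pi)$ permute disjoint five-element subsets of $A$ in the natural way,
and let $c$ be a $3$-cycle in one of them. By \eqref{kernel}, $c\notin C_H(T)$.
Given $O$, the image $\Gamma$ of $H$ in $\Aut M$ acts on $H/O$, and $c$ acts
nontrivially. The $\rho_a$ are conjugate in $\Gamma$. So Lemma \ref{witness} and
Theorem \ref{params} give a definable partial surjection from $(H/O)^{60}$ onto
some $D_S$. Taking $\bar p$ that describes $D_S$ with all its relations, we see
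that $G\models\chi^*$.

Conversely, let $H,T,c$ witness $\chi^*$. Choose $t\in T$ and $u\in X$ with
$ctu\ne tcu$, and let $O$ be the subgroup \eqref{O} with $v=tu$. Its index in $H$
is at most $|P|^2=\lambda$. If $c=nh$, where $n\in C_H(T)$ and $h$ fixes $u$ and
$tu$, then $ctu=ntu=tnu=tcu$. Hence $c\notin O$. The admissible tuple provided by
$\chi^*$ for this $O$ has $|D|\le\lambda$. By Proposition \ref{full},
$\lambda\models\chi$.
\end{proof}

For Aut-decomposable varieties we count orbit types, as in \cite{Sh1}.

\begin{Prop}\label{negative}
If $\V$ is Aut-decomposable, then there are arbitrarily large cardinals
$\lambda,\mu$ that are not second-order equivalent, although
$\Aut(F_\lambda)\equiv\Aut(F_\mu)$.
\end{Prop}

\begin{proof}
For every $Y\subseteq X$, the group $G_{(Y)}$ preserves $F(X\setminus Y)$. Indeed,
a counterexample could be restricted to a countable closed set and padded with
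fixed generators, contradicting Aut-decomposability. If $Y$ is closed for $g$,
then $g\in G(Y)G_{(Y)}$, so $X\setminus Y$ is closed too. Hence, for any
$n$-tuple $\bar g$, the sets $\cl(x)$ partition $X$ into countable components.

Put $\nu=\kappa^{\aleph_0}$. Up to bijections of generators, there are at most
$\nu$ types of components with an action of an $n$-tuple. Let $m_{\bar g}(s)$ be
the number of components of type $s$. The function $m_{\bar g}$ determines
$\bar g$ up to conjugation by a permutation. A word in $\bar g$ is trivial
exactly when $m_{\bar g}$ vanishes at all types on which that word is nontrivial.
A function $m'$ equals $m_{\bar g,h}$ for some $h$ exactly when
\begin{equation}\label{sum}
m_{\bar g}(s)=\sum_tm'(t)\,k(t,s)\quad\text{for all }s.
\end{equation}
Here $k(t,s)\le\aleph_0$ counts the components of type $s$ into which $t$ splits
when the last automorphism is forgotten. For $n=0$ there is one type, with
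multiplicity $\lambda$.

Let $K_\lambda$ be the ordered set of cardinals $\le\lambda$, with constants for
those $\le\nu$. Consider the logic with arbitrary conjunctions, quantifiers over
blocks of at most $\nu$ variables, and finite quantifier rank. Condition
\eqref{sum} is expressible in $K_\lambda$ in this logic. If all summands are at
most $\nu$, we list the possibilities using constants. Otherwise the sum is the
supremum of the $m'(t)$ with $k(t,s)\ne0$. By induction on formulas, the theory of
$K_\lambda$ in this logic determines the first-order theory of $\Aut(F_\lambda)$,
for $\lambda>\nu$.

Equivalence in this logic is described by Ehrenfeucht--Fra\"\i ss\'e games of
finite length whose moves are $\nu$-sequences. So it is preserved by ordered
sums, and linear orders fall into only a set of equivalence classes. Hence there
are arbitrarily large equivalent ordinals $\alpha<\beta$, both additively
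indecomposable and greater than $\nu$. Then $\beta=\alpha+\beta$ is equivalent to
$\beta+\beta$.

Put $\lambda=\aleph_\beta$ and $\mu=\aleph_{\beta+\beta}$. The cardinals strictly
between $\nu$ and $\lambda$ have order type $\beta$, and those between $\nu$ and
$\mu$ have order type $\beta+\beta$. So $K_\lambda$ and $K_\mu$ are equivalent,
and $\Aut(F_\lambda)\equiv\Aut(F_\mu)$. On the other hand, a second-order sentence
can say that the ordered set of infinite cardinals below the size of the
universe is isomorphic to each of its nonempty final segments. This sentence
holds in $\lambda$ and fails in $\mu$.
\end{proof}

We can now answer Shelah's question.

\begin{Th}\label{dichotomy}
Let $\V$ be a nontrivial variety. The first-order theory of $\Aut(F_\lambda)$
syntactically interprets the full second-order theory of $\lambda$, uniformly for
all sufficiently large $\lambda$, if and only if $\V$ is not Aut-decomposable.
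\end{Th}

\begin{proof}
Combine Theorem \ref{positive}(a) with Proposition \ref{negative}.
\end{proof}

\begin{Th}\label{groups}
Let $\V$ be any nontrivial variety of groups, and let $\lambda,\mu$ be infinite
cardinals.
\begin{itemize}
\item[(a)] The first-order theory of $\Aut(F_\lambda)$ syntactically interprets
the full second-order theory of $\lambda$, uniformly in $\V$ and $\lambda$. It is
undecidable and unstable.
\item[(b)] If $\Aut(F_\lambda)\equiv\Aut(F_\mu)$, then $\lambda$ and $\mu$ are
second-order equivalent. The converse holds if $\V$ is defined by a recursively
enumerable set of laws.
\end{itemize}
\end{Th}

\begin{proof}
Theorem \ref{positive}(b) gives the interpretation, undecidability, and the first
assertion of (b). By Theorem \ref{params}, the group interprets an infinite
linear order, so it is unstable. If the laws are recursively enumerable, a
second-order formula can say that given operations make the universe a free
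group of $\V$ whose rank is the size of the universe. Quantifiers over
automorphisms of this group are second-order quantifiers, which proves the
converse.
\end{proof}

\end{document}
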